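\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dv}{div}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Regularity criteria for 6D steady Navier-Stokes]{A Short Proof of the Interior and Boundary Regularity Criteria for the 6D Steady Navier-Stokes Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Wang showed that a suitable weak solution of the 6D steady Navier-Stokes equations is regular at an interior or flat boundary point if the velocity and the force are small on one ball, with no smallness of the pressure. We give a short proof of their criteria which treats both cases together and uses neither induction on scales nor compactness. One test function in the local energy inequality yields $X^2\le C(\eps^2+X^3)$ for a weighted $L^3$ norm $X$ of the velocity. The intermediate value theorem then gives $X\le C\eps$, and H\"older continuity follows from Morrey's lemma.
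\end{abstract}

\maketitle

\section{Introduction}

This note concerns the steady incompressible Navier-Stokes system
\begin{equation}\label{eq:SNS}
-\Delta u+u\cdot\nabla u+\nabla\pi=f,\qquad \nabla\cdot u=0,
\end{equation}
for a velocity $u$ and a pressure $\pi$, in the unit ball $B_1\subset\R^6$ or in the half ball $B_1^+=B_1\cap\{x_6>0\}$.

The $\eps$-regularity theory of \eqref{eq:SNS} is modelled on that of Caffarelli-Kohn-Nirenberg \cite{CKN} for the time-dependent equations. In dimension five it was developed by Struwe \cite{St} and, at the boundary, by Kang \cite{Ka}. In dimension six, where the embedding $H^1\subset L^3$ is no longer compact, the interior theory is due to Dong-Strain \cite{DS}, and the boundary theory to Dong-Gu \cite{DG} and Liu-Wang \cite{LW}.

We are interested in criteria which involve only one ball and no pressure, like Wolf's criterion \cite{Wolf} for the time-dependent problem. According to the account in \cite{LY}, the interior $L^3$ criterion in dimensions five and six goes back to Jia-\v{S}ver\'ak \cite{JS}. Interior and boundary criteria with a force in $L^q$ were proved by Cui \cite{Cui} in dimension five and by Li-Wang \cite{LiW} in dimension six. Recently Li-Yu \cite{LY} showed that small Dirichlet energy on one ball suffices for the unforced 5D equations.

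The proofs in \cite{Cui,DS,LiW,LY,LW} carry smallness from each scale to the next. In \cite{LiW}, the interior proof combines Wolf's local pressure projection, a Caccioppoli inequality, an iteration for the pressure and an induction of Caffarelli-Kohn-Nirenberg type. The boundary proof is a different iteration, which reduces the problem to a nonlinear criterion from \cite{LW}. This suggests a question:

\smallskip
\noindent{\bf ``Can one estimate replace all of these iterations?''}
\smallskip

\noindent We show that it can. We begin with the interior statements.

\begin{Definition}\label{def:int}
Let $f\in L^q(B_1)$ with $q>3$. A pair $(u,\pi)\in H^1(B_1)\times L^{3/2}(B_1)$ is a suitable weak solution in $B_1$ if it solves \eqref{eq:SNS} in distributions and
\begin{equation}\label{eq:LEI}
2\int|\nabla u|^2\phi\,dx\le\int\Big[|u|^2\Delta\phi+(|u|^2+2\pi)\,u\cdot\nabla\phi+2f\cdot u\,\phi\Big]dx
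\end{equation}
for every nonnegative $\phi\in C_c^\infty(B_1)$.
\end{Definition}

\begin{Theorem}[{\cite[Theorem 1.2]{LiW}}]\label{thm:int}
There is an absolute constant $\eps>0$ with the following property. If $(u,\pi)$ is a suitable weak solution in $B_1$ and
\[
r^{-3}\int_{B_r}|u|^3dx+r^{3q-6}\int_{B_r}|f|^qdx<\eps
\]
for some $r\in(0,1)$, then $u$ is H\"older continuous near $0$.
\end{Theorem}

\begin{Theorem}[{\cite[Theorem 1.4]{LiW}}]\label{thm:grad}
Theorem \ref{thm:int} remains true if its smallness condition is replaced by
\[
\bigg[1+\Big(r^{-5}\int_{B_r}|u|\,dx\Big)^2\bigg]\,r^{-2}\int_{B_r}|\nabla u|^2dx+r^{3q-6}\int_{B_r}|f|^qdx<\eps .
\]
\end{Theorem}

Next we turn to the boundary.

\begin{Definition}\label{def:bd}
Let $f\in L^q(B_1^+)$ with $q>3$. A pair $(u,\pi)\in H^1(B_1^+)\times L^{3/2}(B_1^+)$ is a suitable weak solution in $B_1^+$ if it solves \eqref{eq:SNS} in distributions, $u=0$ on $B_1\cap\{x_6=0\}$, and \eqref{eq:LEI} holds, with integrals over $B_1^+$, for every nonnegative $\phi\in C_c^\infty(B_1)$.
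\end{Definition}

\begin{Theorem}[{\cite[Theorem 1.7]{LiW}}]\label{thm:bd}
There is an absolute constant $\eps>0$ with the following property. Let $(u,\pi)$ be a suitable weak solution in $B_1^+$, and suppose that for some $r\in(0,1)$ either
\begin{align*}
&(i)\quad r^{-3}\int_{B_r^+}|u|^3dx+r^3\int_{B_r^+}|f|^3dx<\eps,\qquad\text{or}\\
&(ii)\quad r^{-2}\int_{B_r^+}|\nabla u|^2dx+r^3\int_{B_r^+}|f|^3dx<\eps .
\end{align*}
Then $u$ is H\"older continuous near $0$, up to the boundary.
\end{Theorem}

\begin{Remark}
In each case $u$ is bounded near $0$, so $0$ is a regular point in the sense of \cite{LiW}. The proof gives every H\"older exponent below $\min\{1,2-6/q\}$. At the boundary it needs only $f\in L^q$ for some $q>3$, whereas \cite{LiW} assumes $f\in L^6$.
\end{Remark}

The idea is to estimate the single quantity
\[
X(\delta)=\|\rho^{-a/2}u\|_{L^3},\qquad \rho=(\delta^2+|x-x_0|^2)^{1/2},
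\]
by testing \eqref{eq:LEI} with a cut-off of $\rho^{-a}$. The customary exponent, used in \cite{LiW}, is that of the fundamental solution, $a=4$. We take $a$ smaller.
\begin{itemize}
\item For $a<4$, the weighted energy controls $X^2$, and the linear Stokes estimate holds in $L^{3/2}$ with the factor $\rho^{-a}$.
\item For $a\ge2$ we have $|\nabla\rho^{-a}|\le C\rho^{-3a/2}$, so the nonlinear terms are at most $CX^3$.
\item For $a>3$, the Stokes estimate that bounds the pressure also gives Morrey's condition on $\nabla u$.
\end{itemize}
The first two facts give $X^2\le C(\eps^2+X^3)$, with the same $\delta$ on both sides. As $X$ is continuous in $\delta$ and small at $\delta=1$, it stays small.

Several ingredients are borrowed. Power weights in the energy inequality, combined with Stein's weighted inequality \cite{Stein} for the pressure, already occur in the weighted-data theorems of \cite{CKN}. Such weights are also central to the work of Frehse-R\r{u}\v{z}i\v{c}ka \cite{FR} on steady flows. Weighted Stokes estimates are known in much greater generality \cite{DK}, but we prove the one we need. In doing so we split the solution into a forced and a homogeneous Stokes flow, as in \cite{Cui,LiW}. A different way to avoid iteration, by weak-strong uniqueness, was given by Albritton-Barker-Prange \cite{ABP} for a time-dependent criterion. The contribution of this note is the closed inequality for $X(\delta)$ and its use in place of the iterations. Every result that we quote in the proofs is linear.

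Section 2 contains the linear estimates and states a criterion that covers the ball and the half ball at once. Section 3 proves this criterion and Theorem \ref{thm:int}. Theorems \ref{thm:grad} and \ref{thm:bd} are deduced in Sections 4 and 5.

\section{Notations and some linear lemmas}

Let $H$ be either $\R^6$ or $\R^6_+=\{x_6>0\}$, and put
\[
\Om_r(y)=H\cap B_r(y),\qquad \Om_r=\Om_r(0).
\]
Conditions on $\partial H$ are void when $H=\R^6$. The mean of $g$ over $G$ is denoted by $(g)_G$. For $x_0\in\overline{\Om_{1/8}}$ and $0<\delta\le1$ we set
\[
\rho(x)=(\delta^2+|x-x_0|^2)^{1/2}.
\]
Then $|\nabla\rho|\le1$, $\delta\le\rho<2$ in $B_1$, and $\rho\ge1/8$ outside $B_{1/4}$. Constants $C$ may depend on the exponents $a$ and $q$, but never on $x_0$, $\delta$ or the solution.

We say that $(v,p)$ is a \emph{Stokes flow in $\Om_R(y)$ with datum $F$} if $v\in W^{1,3/2}(\Om_R(y))$, $p,F\in L^{3/2}(\Om_R(y))$, and
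\[
-\Delta v+\nabla p=\dv F,\quad \nabla\cdot v=0\quad\text{in }\Om_R(y),\qquad v=0\quad\text{on }\partial H\cap B_R(y).
\]
We use two standard facts about such flows. For $H=\R^6$, the first is just the Calder\'on-Zygmund and Sobolev inequalities.

\begin{Lemma}[{\cite[Sections IV.2 and IV.3]{Galdi}}]\label{lem:global}
For every $F\in L^{3/2}(H)$ there is a pair $(v,p)$ on $H$ which is a Stokes flow with datum $F$ in every $\Om_R$ and satisfies
\[
\|v\|_{L^2(H)}+\|\nabla v\|_{L^{3/2}(H)}+\|p\|_{L^{3/2}(H)}\le C\|F\|_{L^{3/2}(H)}.
\]
\end{Lemma}

\begin{Lemma}\label{lem:local}
If $y\in\overline H$ and $(h,P)$ is a Stokes flow in $\Om_R(y)$ with datum $0$, then
\[
\sup_{\Om_{R/2}(y)}\big(|\nabla h|+R|\nabla P|\big)\le CR^{-4}\|h\|_{L^2(\Om_R(y))}.
\]
\end{Lemma}

\begin{proof}
We have $\nabla P=\Delta h$ and $\Delta P=0$, so $\Delta^2h=0$. For a ball contained in $H$, the claim is therefore the interior estimate for biharmonic functions. For a half ball it follows, by scaling and Sobolev embedding, from the boundary regularity of the homogeneous Stokes system \cite[Theorem 3.8]{Ka}: for every $k\ge0$,
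\[
\|h\|_{W^{k+2,3/2}(B_{1/2}^+)}\le C_k\|h\|_{L^1(B_1^+)}.
\]
In general, let $x=(x',x_6)\in\Om_{R/2}(y)$. Use the ball $B_{R/8}(x)$ if $x_6\ge R/8$, and the half ball $\Om_{R/4}((x',0))$ otherwise.
\end{proof}

These two facts imply a weighted estimate.

\begin{Lemma}[Weighted Stokes estimate]\label{lem:weight}
Let $0<a<4$, and let $(u,\pi)$ be a Stokes flow in $\Om_1$ with datum $F$. For each $x_0$ and $\delta$ there is $c\in\R$ such that
\[
\big\|\rho^{-a}(|\nabla u|+|\pi-c|)\big\|_{L^{3/2}(\Om_{1/2})}\le C\|\rho^{-a}F\|_{L^{3/2}(\Om_1)}+C\|u\|_{L^2(\Om_1)}.
\]
\end{Lemma}

\begin{proof}
Put $M=\|\rho^{-a}F\|_{L^{3/2}(\Om_1)}$ and $A_j=\{x\in\Om_1:2^j\le\rho<2^{j+1}\}$. Indices run over the finitely many $j$ with $A_j\neq\emptyset$, all of which satisfy $j\le0$. Let $m_j=\|F\|_{L^{3/2}(A_j)}$, so that the sequence $(2^{-aj}m_j)$ has $\ell^{3/2}$ norm at most $CM$. Let $(v_j,p_j)$ be given by Lemma \ref{lem:global} for the datum $F\mathbf 1_{A_j}$. We claim that
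\begin{equation}\label{eq:off}
\big\||\nabla v_j|+|p_j|\big\|_{L^{3/2}(A_k)}\le C\min\{1,2^{4(k-j)}\}\,m_j .
\end{equation}

For $k\ge j-2$ this is Lemma \ref{lem:global}. For $k\le j-3$, put $R=2^{j-1}$. Then $\delta<2^{k+1}\le R/2$, so $A_k\subset\Om_{R/2}(x_0)$ and $A_j$ does not meet $B_R(x_0)$. By Lemmas \ref{lem:local} and \ref{lem:global},
\[
|\nabla v_j|+R|\nabla p_j|\le CR^{-4}m_j\quad\text{in }\Om_{R/2}(x_0).
\]
The mean of $|p_j|$ over this convex set is at most $CR^{-4}m_j$ by H\"older's inequality, so $|p_j|\le CR^{-4}m_j$ there as well. Since $|A_k|^{2/3}\le C2^{4k}$, we obtain \eqref{eq:off}.

Now let $(v,p)=\sum_j(v_j,p_j)$ and $\sigma=\min\{a,4-a\}>0$. By \eqref{eq:off},
\[
\big\|\rho^{-a}(|\nabla v|+|p|)\big\|_{L^{3/2}(A_k)}\le C\sum_j2^{-\sigma|k-j|}\,2^{-aj}m_j ,
\]
and Young's inequality for sequences gives
\begin{equation}\label{eq:stein}
\big\|\rho^{-a}(|\nabla v|+|p|)\big\|_{L^{3/2}(\Om_1)}\le CM .
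\end{equation}
Also $\|v\|_{L^2(H)}\le C\sum_jm_j\le CM\sum_{j\le0}2^{aj}\le CM$.

The remainder $(h,P)=(u-v,\pi-p)$ is a Stokes flow in $\Om_1$ with datum $0$. With $c=(P)_{\Om_{1/2}}$, Lemma \ref{lem:local} yields
\[
|\nabla h|+|P-c|\le C\big(\|u\|_{L^2(\Om_1)}+M\big)\quad\text{in }\Om_{1/2}.
\]
Since $\|\rho^{-a}\|_{L^{3/2}(B_1)}\le C$ for $a<4$, this and \eqref{eq:stein} prove the lemma.
\end{proof}

For $H=\R^6$, estimate \eqref{eq:stein} is a form of Stein's inequality \cite{Stein} for singular integrals with power weights.

Suitable weak solutions are preserved by the scaling
\[
(u,\pi,f)\mapsto\big(ru(rx),\ r^2\pi(rx),\ r^3f(rx)\big),
\]
and the quantity
\[
N(r)=r^{-1}\|u\|_{L^3(\Om_r)}+r\|f\|_{L^3(\Om_r)}
\]
is the value of $N(1)$ for the rescaled solution. All three theorems will follow from the next statement.

\begin{Proposition}\label{prop:main}
There is an absolute constant $\eps_*>0$ with the following property. Let $(u,\pi)$ be a suitable weak solution in $\Om_1$ with $f\in L^q(\Om_1)$, $q>3$, and let $0<\alpha<\min\{1,2-6/q\}$. If $N(r)\le\eps_*$ for some $r\in(0,1]$, then $u\in C^{0,\alpha}(\overline{\Om_s})$ for some $s>0$.
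\end{Proposition}

\section{Interior regularity: proof of Theorem \ref{thm:int}}

The whole nonlinear argument is contained in the following lemma. Its proof is the same for $\Om_1=B_1$ and $\Om_1=B_1^+$.

\begin{Lemma}[Weighted velocity estimate]\label{lem:key}
Let $3\le q<6$ and $2\le a<5-6/q$. There is $\eps_0=\eps_0(q,a)>0$ such that, if $(u,\pi)$ is a suitable weak solution in $\Om_1$ and
\[
\|u\|_{L^3(\Om_1)}+\|f\|_{L^q(\Om_1)}\le\eps,\qquad 0<\eps\le\eps_0,
\]
then for all $x_0\in\overline{\Om_{1/8}}$ and $0<\delta\le1$,
\begin{equation}\label{eq:key}
\|\rho^{-a/2}u\|_{L^3(\Om_1)}+\|\rho^{-a}\nabla u\|_{L^{3/2}(\Om_{1/2})}\le C\eps .
\end{equation}
\end{Lemma}

\begin{proof}
Note that $a<4$. Fix $x_0$ and put $X=X(\delta)=\|\rho^{-a/2}u\|_{L^3(\Om_1)}$. This is a finite, continuous function of $\delta\in(0,1]$. Moreover $X(1)\le\eps$, because $\rho\ge1$ when $\delta=1$.

\smallskip
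{\bf Step I: The pressure and the gradient.}
Write $f=\dv F_0$ in $\Om_1$, where $F_0$ is the gradient of the Newtonian potential $\Delta^{-1}(f\mathbf 1_{\Om_1})$. The Hardy-Littlewood-Sobolev inequality gives $\|F_0\|_{L^{q^*}}\le C\eps$, where $\frac1{q^*}=\frac1q-\frac16$. Define $t$ by $\frac1t=\frac23-\frac1{q^*}=\frac56-\frac1q$. The assumption $a<5-6/q$ says that $at<6$, so
\[
\|\rho^{-a}F_0\|_{L^{3/2}(\Om_1)}\le\|\rho^{-a}\|_{L^t(B_1)}\|F_0\|_{L^{q^*}}\le C\eps .
\]
The pair $(u,\pi)$ is a Stokes flow in $\Om_1$ with datum $F_0-u\otimes u$, and $\|\rho^{-a}u\otimes u\|_{L^{3/2}(\Om_1)}=X^2$. Hence Lemma \ref{lem:weight} gives
\begin{equation}\label{eq:press}
\big\|\rho^{-a}(|\nabla u|+|\pi-c|)\big\|_{L^{3/2}(\Om_{1/2})}\le C(X^2+\eps).
\end{equation}

\smallskip
{\bf Step II: The energy inequality.}
Fix $\eta\in C_c^\infty(B_{1/2})$ with $0\le\eta\le1$ and $\eta=1$ on $B_{1/4}$, and let $\phi=\eta^2\rho^{-a}$. In $\R^6$,
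\[
-\Delta\rho^{-a}=a(4-a)\rho^{-a-2}+a(a+2)\delta^2\rho^{-a-4}.
\]
Recall that $\rho\ge1/8$ outside $B_{1/4}$, that $\rho<2$ in $B_1$, and that $a+1\le3a/2$. Thus, in $B_1$,
\[
\Delta\phi\le-a(4-a)\rho^{-2}\phi+C,\qquad |\nabla\phi|\le C\rho^{-a-1}\le C\rho^{-3a/2}.
\]
Since $u$ is divergence free and vanishes on $\partial H\cap B_1$, we have $\int_{\Om_1}u\cdot\nabla\phi\,dx=0$. We may therefore replace $\pi$ by $\pi-c$ in \eqref{eq:LEI}. By H\"older's inequality,
\begin{align*}
\int_{\Om_1}&\big(|\nabla u|^2+\rho^{-2}|u|^2\big)\phi\,dx\\
&\le C\int_{\Om_{1/2}}\Big[|u|^2+\rho^{-3a/2}|u|\big(|u|^2+|\pi-c|\big)+\rho^{-a}|u||f|\Big]dx\\
&\le C\eps^2+CX\Big(X^2+\|\rho^{-a}(\pi-c)\|_{L^{3/2}(\Om_{1/2})}+\|\rho^{-a/2}\|_{L^3(B_1)}\|f\|_{L^3(\Om_1)}\Big)\\
&\le C(\eps^2+\eps X+X^3).
\end{align*}
The last line uses \eqref{eq:press} and $3a/2<6$.

On the other hand, $\eta\rho^{-a/2}u$, extended by zero, belongs to $H^1(\R^6)$. Sobolev's inequality and the lower bound for $\rho$ outside $B_{1/4}$ give
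\[
X^2\le C\|\nabla(\eta\rho^{-a/2}u)\|_{L^2}^2+C\eps^2\le C\int_{\Om_1}\big(|\nabla u|^2+\rho^{-2}|u|^2\big)\phi\,dx+C\eps^2 .
\]
We combine the two estimates and absorb the term $C\eps X$ by Young's inequality. This gives a constant $K=K(q,a)\ge1$ such that
\begin{equation}\label{eq:closed}
X(\delta)^2\le K\big(\eps^2+X(\delta)^3\big)\qquad\text{for all }0<\delta\le1 .
\end{equation}

\smallskip
{\bf Step III: Continuity in $\delta$.}
Let $\eps_0=\frac14K^{-3/2}$. If $X(\delta)=2\sqrt K\eps$ for some $\delta$, then \eqref{eq:closed} gives $3\le8K^{3/2}\eps\le2$, which is false. Since $X(1)\le\eps$, the intermediate value theorem shows that $X(\delta)<2\sqrt K\eps$ for all $\delta\in(0,1]$. Together with \eqref{eq:press}, this is \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
By scaling we may take $r=1$. Lowering $q$ if necessary, we may assume that $3<q<6$ and still $\alpha<2-6/q$.

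Let $\eps_*=\eps_0(3,\frac52)$. Note that $\rho\le\sqrt2\,\delta$ on $B_\delta(x_0)$. So Lemma \ref{lem:key}, with exponents $(3,\frac52)$ and $x_0=0$, gives $\|u\|_{L^3(\Om_\delta)}\le C\delta^{5/4}$. Hence
\[
\delta^{-1}\|u\|_{L^3(\Om_\delta)}+\delta^{3-6/q}\|f\|_{L^q(\Om_\delta)}\to0\qquad\text{as }\delta\to0 .
\]
After one more rescaling, Lemma \ref{lem:key} therefore applies with exponents $(q,3+\alpha)$.

If $H=\R^6_+$, extend $u$ by zero to a function in $H^1(B_1)$. By H\"older's inequality and \eqref{eq:key},
\begin{equation}\label{eq:morrey}
\int_{B_\delta(x_0)}|\nabla u|\,dx\le C\delta^2\|\nabla u\|_{L^{3/2}(B_\delta(x_0))}\le C\delta^{5+\alpha}
\end{equation}
for $x_0\in\overline{\Om_{1/8}}$ and $\delta\le1/8$. The same bound holds for $x_0\in B_{1/8}\setminus\overline H$, because projecting $x_0$ onto $\partial H$ only enlarges $H\cap B_\delta(x_0)$. Morrey's lemma \cite[Theorem 7.19]{GT} states that a $W^{1,1}$ function satisfying $\int_{B_\delta(x_0)}|\nabla u|\,dx\le C\delta^{5+\alpha}$ on all balls contained in a domain of $\R^6$ is locally $C^{0,\alpha}$ there. Thus the rescaled $u$ belongs to $C^{0,\alpha}(\overline{B_{1/16}})$.
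\end{proof}

From here on all constants are absolute, and $\eps<1$.

\begin{proof}[Proof of Theorem \ref{thm:int}]
Rescale so that $r=1$. Then $\|u\|_{L^3(B_1)}\le\eps^{1/3}$ and $\|f\|_{L^q(B_1)}\le1$, so $\|f\|_{L^3(B_1)}\le C$. With $\theta=\eps^{1/6}$,
\[
N(\theta)\le\theta^{-1}\eps^{1/3}+C\theta\le C\eps^{1/6}.
\]
For small $\eps$ this is at most $\eps_*$, and Proposition \ref{prop:main} applies with $H=\R^6$.
\end{proof}

\section{Proof of Theorem \ref{thm:grad}}

As in \cite{LiW}, we pass to a smaller ball on which the mean velocity is harmless. Rescale so that $r=1$, and put $m=\|u\|_{L^1(B_1)}$ and $E=\|\nabla u\|_{L^2(B_1)}$. The hypothesis gives $(1+m)E\le\sqrt{2\eps}$ and $\|f\|_{L^3(B_1)}\le C$. For $0<\theta\le1$, the Sobolev-Poincar\'e inequality yields
\[
\|u\|_{L^3(B_\theta)}\le\|u-(u)_{B_1}\|_{L^3(B_1)}+C\theta^2m\le C(E+\theta^2m).
\]
Taking $\theta=\eps^{1/4}/(1+m)$, we find
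\[
N(\theta)\le C\big(\theta^{-1}E+\theta(1+m)\big)\le C\eps^{1/4}.
\]
For small $\eps$, Proposition \ref{prop:main} completes the proof. \qed

\section{Boundary regularity: proof of Theorem \ref{thm:bd}}

Take $H=\R^6_+$. Condition $(i)$ gives $N(r)\le2\eps^{1/3}$. Since $u$ vanishes on the flat part of $\partial B_r^+$, the Sobolev-Poincar\'e inequality reads $\|u\|_{L^3(B_r^+)}\le C\|\nabla u\|_{L^2(B_r^+)}$. Hence condition $(ii)$ gives $N(r)\le C\eps^{1/2}+\eps^{1/3}$. In both cases $N(r)\le\eps_*$ for small $\eps$, and Proposition \ref{prop:main} applies. \qed

\end{document}
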